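\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort]{natbib}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\opt}{\textsc{Opt}}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\kl}{D_{\mathrm{KL}}}

\title{A Short Proof of the Sample Complexity of Revenue Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short and self-contained proof of the sample complexity bounds of Guo, Huang, and Zhang (STOC 2019) for selling one item to independent bidders with regular, MHR, or bounded values.
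All upper bounds come from one inequality, which compares their algorithm with an arbitrary truthful auction and charges the sampling error to the sum of the prices that this auction offers.
Each family of distributions then needs only a bound on that sum.
The argument uses no statistical distance, no stability theorem for the optimal revenue, and no extreme value theorem, and it saves a logarithmic factor over the original bounds.
The lower bounds follow from a single perturbation and Assouad's averaging argument.
\end{abstract}

\section{Introduction}

Consider a seller who has one item and faces $n$ bidders, whose values come from a product distribution $\D = D_1 \times \dots \times D_n$.
\citet{Myerson} found the auction with the largest expected revenue when $\D$ is known.
What if the seller has only seen $m$ samples from $\D$?
\citet{ColeR} asked how large $m$ must be before she can come within $\epsilon$ of the optimum.

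\citet*{GHZ} answered this question, up to logarithmic factors, for the four families in Table~\ref{tab:results}.
Their algorithm, the \emph{dominated empirical Myerson auction}, lowers every empirical quantile by its margin of error and runs Myerson's auction for the resulting distribution.
It takes three lines to state, but its known analyses pass through several substantial results.
We give a direct one.

\subsection{Previous Approaches}

The proofs of these bounds that we know start from the \emph{strong revenue monotonicity} of \citet*{DHP}: the optimal auction for an underestimate of $\D$ earns at least as much on $\D$ as on the underestimate.
They then show that the optimal revenue is stable under the estimation error.

\paragraph{Information Theory.}
\citet{GHZ} shade $\D$ twice and truncate it at both ends.
They bound the KL divergence between the resulting surrogate distributions, and argue that a gap in revenue would yield an impossibly good hypothesis test.
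(Their appendix avoids information theory, with a tight bound only in the regular case.)
\citet{GHTZ} extend the method to all strongly monotone problems.

\paragraph{Lipschitzness of the Optimal Revenue.}
The closest work to ours, and the simplest analysis that we know, is by \citet*{CHMY}.
For values in $[0,1]$, they compare the optimal revenues of two nearby distributions directly, by carrying the optimal allocation from one to the other.
This gives the last upper bound in Table~\ref{tab:results}, even under downward-closed constraints.
For the other families they refer to earlier reductions.

\paragraph{Reductions to Bounded Values.}
Both approaches need bounded values.
The reductions in \cite{GHZ} rely on a tail bound of \citet{DHP} for regular distributions, and on the extreme value theorem of \citet{CaiD} for distributions with monotone hazard rate (MHR).

\subsection{Our Contributions}

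We reprove the upper and lower bounds of \cite[Theorems 1 and 2]{GHZ}, the former for the same algorithm.
The only results taken from the literature are Myerson's theorem and the standard inequalities stated in Section~\ref{sec:technical}.
Our upper bounds have one logarithmic factor, where the original ones have two, or three in the MHR case.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Setting & Lower Bound (Sec.~\ref{sec:lower}) & Upper Bound (Sec.~\ref{sec:upper}) & Total Price \\
\hline
Regular & $\Omega(n\epsilon^{-3})$ & $O(n\epsilon^{-3}\ln\frac{2n}{\epsilon\delta})$ & $2n\epsilon^{-1}\opt$ \\
\hline
MHR & $\Omega(n\epsilon^{-2}\ln^{-2}n)$ & $O(n\epsilon^{-2}\ln\frac{2n}{\epsilon\delta})$ & $6n\,\opt$ \\
\hline
$[1,H]$ & $\Omega(nH\epsilon^{-2})$ & $O(nH\epsilon^{-2}\ln\frac{2nH}{\epsilon\delta})$ & $nH$ \\
\hline
$[0,1]$-additive & $\Omega(n\epsilon^{-2})$ & $O(n\epsilon^{-2}\ln\frac{2n}{\epsilon\delta})$ & $n$ \\
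\hline
\end{tabular}
\caption{The bounds proved here. The failure probability of the algorithm is $\delta$. The last column is the only part of the upper bound proof that depends on the family.}
\label{tab:results}
\end{table}

\paragraph{Analysis via Prices.}
A deterministic truthful auction offers each bidder a price that depends on the other bids.
Let $R$ be its revenue on $\D$.
Let $T$, its \emph{total price}, be the expected sum of all finite prices that it offers, whether accepted or not.
We show that with high probability, for every such auction,
\[
\text{revenue of the learned auction} ~\ge~ (1-\epsilon)\, R - \tilde{O}\Big(\frac{1}{\epsilon m}\Big)\, T ~.
\]
The reason is simple.
A coupling shows that the learned auction earns at least what these prices would earn if each were accepted with its \emph{estimated} probability.
Each estimate is too low by at most an $\epsilon$ fraction plus $\tilde{O}(1/(\epsilon m))$.
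Summing over the bidders gives the inequality.

Nothing is assumed about $\D$ so far, and its virtual values play no role.
It remains to exhibit a nearly optimal auction with a small total price.
For bounded values this is immediate.
For regular values we cap the prices.
For MHR values Myerson's auction works as it is, because $T$ involves only the \emph{expectation} of each price.
This is why the extreme value theorem is not needed.

\paragraph{Lower Bound Constructions.}
We keep the design of \cite{ColeR,GHZ}, with one default bidder and $n-1$ bidders of two hidden types.
We obtain one type from the other by the same rescaling in all families.
The revenue loss then bounds the $\ell_1$ error of an estimate of the hidden types, and Assouad's argument (see \cite{Tsybakov}) applies.

\subsection{Other Related Works}

Several ingredients have precedents.
The first half of the proof of Lemma~\ref{lem:coupling} is strong revenue monotonicity for finite supports.
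It follows the strategy of the corrected proof in the fifth arXiv version of \cite{DHP}, which couples values by quantiles and amortizes the payments, and we claim no novelty for it.
The second half plays the role of the Lipschitzness lemma of \cite{CHMY}.
Lemma~\ref{lem:cap} is a version, for prices, of the truncation lemmas in \cite{DHP,GHZ}.
Lemma~\ref{lem:mhr} combines two known facts on MHR distributions: a value is at most the monopoly price plus the positive part of its virtual value \cite{HartlineR}, and the monopoly price sells with constant probability (e.g., \cite{HMR}).

Shading the empirical distribution goes back to \citet{RS}.
\citet{HMR} treat the case of a single bidder.
The information theoretic analysis has been extended to targeted samples \cite{HHSW}, and to quasi-regular and quasi-MHR distributions \cite{FengJ}.
We do not revisit these results, or the matroid extensions in the appendices of \cite{GHZ}.

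\section{Preliminaries}

\subsection{Model}
\label{sec:model}

Bidder $i$ has a value $v_i \ge 0$, drawn independently from $D_i$.
The \emph{quantile} of a price $p$ is $q_i(p) = \Pr[v_i \ge p]$.
Mechanisms are required to be Bayesian incentive compatible and individually rational.
We write $\rev(M,\D)$ for the expected revenue of a mechanism $M$, and $\opt = \opt(\D)$ for its supremum over $M$.

\paragraph{Families of Distributions.}
The bounded families contain all product distributions on $[1,H]^n$ and on $[0,1]^n$.
The other two families are defined through virtual values.
We call a marginal \emph{continuous} if it has a positive density $f$ on an interval, and possibly an atom at the right endpoint; this includes point masses.
We call it \emph{discrete} if it is supported on consecutive non-negative integers, and then $f$ is its mass function.
The \emph{virtual value} is
\[
\phi(v) = v - \frac{\Pr[\text{value} > v]}{f(v)} ~,
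\]
with $\phi(v) = v$ at a top atom.
For a general finite support, the fraction is multiplied by the distance from $v$ to the next support point.

A continuous or discrete marginal is \emph{regular} if $\phi$ is non-decreasing, and \emph{MHR} if $v - \phi(v)$ is non-increasing.
Its \emph{revenue curve} joins the points $(q(p), p\,q(p))$ for $p$ in the support, by line segments in the discrete case.
The slopes of this curve are the virtual values, so it is concave for regular marginals.

When a regular or MHR instance has a discrete marginal, we assume $\opt \ge 1$.
This holds, for example, if some bidder has positive integer values.
Some such normalization is needed for the theorem of \cite{GHZ} to be true, and the remark ending Section~\ref{sec:upper} gives the bounds without it.

\paragraph{Myerson's Optimal Auction.}
We use Myerson's theorem in the following form.

\begin{lemma}[\citet{Myerson}; see \citet{Elkind} for discrete values]
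\label{lem:myerson}
~
\begin{enumerate}[label=\alph*)]
\item $\opt$ is the supremum of the revenues of deterministic threshold auctions. In such an auction, each bidder wins above a threshold determined by the other bids, loses below it, and pays it if she wins.
\item Suppose that the marginals have finite means and are continuous, discrete, or finitely supported. A mechanism with allocation $\mathbf{x}$ earns at most $\E \sum_i x_i(\bv)\phi_i(v_i)$. If giving the item to the highest non-negative virtual value is a monotone rule, then this rule, with the winner paying the infimum of her winning values, earns $\opt = \E \max\{0, \phi_1(v_1), \dots, \phi_n(v_n)\}$.
\end{enumerate}
\end{lemma}

Ties are broken in favor of the smaller index throughout.

\subsection{Technical Preliminaries}
\label{sec:technical}

\paragraph{Ironing.}
Let $u$ have a finite support that contains $0$, and let $\tq(p) = \Pr[u \ge p]$.
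Let $\bar{R}$ be the least concave function on $[0,1]$ above the origin and the points $(\tq(a), a\,\tq(a))$ for $a$ in the support.
The \emph{ironed virtual value} $\psi(a)$ is the slope of $\bar{R}$ between $\Pr[u > a]$ and $\Pr[u \ge a]$.
Other bids are rounded down to the support, as in \cite{GHZ}.
Thus $\psi$ is a non-decreasing, right-continuous step function.

\begin{lemma}
\label{lem:ironing}
For every $p \ge 0$, we have $\psi(p) \le p$ and
\[
p\,\tq(p) \le \E\big[\psi(u)\,\one\{u \ge p\}\big] ~.
\]
The displayed inequality is an equality if $p = 0$ or $\psi$ jumps at $p$.
\end{lemma}

\begin{proof}
The expectation telescopes to $\bar{R}(\tq(p))$, which is at least $p\,\tq(p)$.
The two are equal at the endpoint $\tq(0) = 1$ and at the corners of $\bar{R}$, which correspond to the jumps of $\psi$.
Next, let $a \le p$ be the last jump up to $p$, or $0$ if there is none.
Then $\psi(p) = \psi(a) \le \E[\psi(u) \mid u \ge a] = a \le p$.
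\end{proof}

\paragraph{Quantile Coupling.}
If $x$ is uniform on $(0,1)$, then $V_i(x) = \sup\{p : q_i(p) \ge x\}$ has law $D_i$, and $V_i(x) \ge p$ exactly when $x \le q_i(p)$.
Using the same $x$ for two distributions with pointwise ordered quantiles gives ordered values.

\paragraph{Standard Inequalities.}
Let $y$ be the mean of $m$ independent Bernoulli variables with expectation $x$.
\emph{Bernstein's inequality} (e.g., \cite{BLM}) states that for $t > 0$, each of the events $y \ge x+t$ and $y \le x-t$ has probability at most
\[
\exp\Big( - \frac{m t^2}{2x(1-x) + 2t/3} \Big) ~.
\]
For the lower bounds, we use three facts about the KL divergence (e.g., \cite[Chapter 2]{Tsybakov}).
It is additive over independent samples.
It satisfies $\kl(P \| Q) \le \int (\frac{dP}{dQ} - 1)^2 \, dQ$.
By \emph{Pinsker's inequality}, the total variation distance is at most $\sqrt{\kl(P \| Q)/2}$.

\section{Upper Bounds}
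\label{sec:upper}

\subsection{Dominated Empirical Myerson}

Algorithm~\ref{alg:dem} is the algorithm of \cite{GHZ}, with its original constants.
Define
\[
c = \frac{\ln(2mn/\delta)}{m} ~, \qquad
g(y) = \sqrt{2c\,y(1-y)} + 4c ~, \qquad
s(y) = \max\{0,\, y - g(y)\} ~.
\]

\begin{algorithm}[ht]
\caption{Dominated Empirical Myerson \cite{GHZ}}
\label{alg:dem}
\begin{algorithmic}[1]
\STATE For each bidder $i$ and each $p > 0$, let $y_i(p)$ be the fraction of her $m$ samples that are at least $p$.
\STATE Let $\tilde{E}_i$ be the distribution with quantiles $\tq_i(0) = 1$ and $\tq_i(p) = s(y_i(p))$ for $p > 0$. Let $\psi_i$ be its ironed virtual value.
\STATE Return the auction $\tM$ in which the highest non-negative $\psi_i(v_i)$ wins, and the winner pays her lowest winning bid.
\end{algorithmic}
\end{algorithm}

The function $y - g(y)$ is convex and negative at $0$, so $s$ is non-decreasing.
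Also $s(0) = 0$ and $s(1) < 1$.
Hence $\tilde{E}_i$ is a finitely supported distribution with an atom at $0$.
The next lemma is all that we need to know about the samples.
Its proof, a routine use of Bernstein's inequality, is in Appendix~\ref{app:quantiles}.

\begin{lemma}
\label{lem:quantiles}
With probability at least $1-\delta$, for all bidders $i$, all $p \ge 0$, and all $0 < \epsilon < 1$,
\[
(1-\epsilon)\, q_i(p) - \frac{10c}{\epsilon} ~\le~ \tq_i(p) ~\le~ q_i(p) ~.
\]
\end{lemma}

\begin{theorem}
\label{thm:upper}
There is an absolute constant $C$ such that the following holds for all $n \ge 1$ and $0 < \epsilon, \delta < 1$.
With probability at least $1-\delta$, we have $\rev(\tM,\D) \ge (1-\epsilon)\opt$ if:
\begin{enumerate}
\item $\D$ is regular and $m \ge C n\epsilon^{-3}\ln\frac{2n}{\epsilon\delta}$; or
\item $\D$ is MHR and $m \ge C n\epsilon^{-2}\ln\frac{2n}{\epsilon\delta}$; or
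\item $\D$ is supported on $[1,H]^n$ and $m \ge C nH\epsilon^{-2}\ln\frac{2nH}{\epsilon\delta}$.
\end{enumerate}
With the same probability, we have $\rev(\tM,\D) \ge \opt - \epsilon$ if:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\D$ is supported on $[0,1]^n$ and $m \ge C n\epsilon^{-2}\ln\frac{2n}{\epsilon\delta}$.
\end{enumerate}
\end{theorem}

\subsection{Meta Analysis}

A \emph{price rule} $\tau$ offers each bidder $i$ a price $\tau_i = \tau_i(\bv_{-i}) \in [0,\infty]$, in such a way that almost surely at most one bidder has $v_i \ge \tau_i$.
Its \emph{revenue} and \emph{total price} are
\[
R(\tau) = \sum_{i} \E\big[\tau_i\, q_i(\tau_i)\big] ~, \qquad
T(\tau) = \sum_{i} \E\big[\tau_i\, \one\{\tau_i < \infty\}\big] ~.
\]
Here and below, an infinite price contributes $0$.
By Lemma~\ref{lem:myerson}a, there are price rules with revenue arbitrarily close to $\opt$.
(Wherever a threshold is itself a losing bid, raise it by $\eta$. By Fatou's lemma, no revenue is lost in the limit $\eta \to 0$.)

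\subsubsection*{Step 1: Analysis via Coupling}

\begin{lemma}
\label{lem:coupling}
Suppose that $\tq_i \le q_i$ for all $i$.
Then for every price rule $\tau$,
\[
\rev(\tM,\D) \ge \sum_i \E_{\bv \sim \D}\big[\tau_i\, \tq_i(\tau_i)\big] ~.
\]
\end{lemma}

\begin{proof}
Draw independent pairs $(u_i,v_i)$ with $u_i \sim \tilde{E}_i$, $v_i \sim D_i$, and $u_i \le v_i$.
We show that $\E Z$ lies between the two sides, where
\[
Z = \max\{0, \psi_1(u_1), \dots, \psi_n(u_n)\} ~.
\]

Let $P_i = P_i(\bv_{-i})$ be the lowest winning bid of bidder $i$ in $\tM$.
If finite, it is $0$ or a jump of $\psi_i$.
Let $Y_i = \psi_i(\max\{u_i,P_i\})$ if $v_i \ge P_i$, and $Y_i = 0$ otherwise.
Conditioned on $\bv_{-i}$ with $P_i < \infty$, Lemma~\ref{lem:ironing} gives
\begin{align*}
\E Y_i &= \E\big[\psi_i(u_i)\,\one\{u_i \ge P_i\}\big] + \psi_i(P_i)\,\Pr[u_i < P_i \le v_i] \\
&\le P_i\,\Pr[u_i \ge P_i] + P_i\,\Pr[u_i < P_i \le v_i] ~=~ P_i\, q_i(P_i) ~,
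\end{align*}
which is her expected payment.
Moreover, $\sum_i Y_i \ge Z$ always holds.
If nobody wins, then $\psi_j(u_j) \le \psi_j(v_j) < 0$ for all $j$, and $Z = 0$.
If bidder $i$ wins, then $Y_i \ge \psi_i(u_i)$.
Since $P_i$ is a winning bid, also $Y_i \ge \psi_i(P_i) \ge \max\{0, \psi_j(v_j)\} \ge \max\{0, \psi_j(u_j)\}$ for all $j \ne i$.
Hence $\rev(\tM,\D) \ge \E Z$.

On the other side, $\tau_i$ is independent of $u_i$.
At most one bidder has $u_i \ge \tau_i$, because $u_i \le v_i$.
By Lemma~\ref{lem:ironing} again,
\[
\sum_i \E\big[\tau_i\, \tq_i(\tau_i)\big] \le \E \sum_i \psi_i(u_i)\,\one\{u_i \ge \tau_i\} \le \E Z ~. \qedhere
\]
\end{proof}

\subsubsection*{Step 2: Analysis via the Total Price}

Substitute Lemma~\ref{lem:quantiles} into Lemma~\ref{lem:coupling}.
With probability at least $1-\delta$, every price rule with $T(\tau) < \infty$ satisfies
\begin{equation}
\label{eqn:main}
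\rev(\tM,\D) \ge (1-\epsilon)\, R(\tau) - \frac{10c}{\epsilon}\, T(\tau) ~.
\end{equation}

\begin{corollary}
\label{cor:meta}
Let $0 < \epsilon < \frac14$, $K \ge 1$, and $\beta \ge \opt$.
Suppose that some price rule has $R(\tau) \ge (1-2\epsilon)\opt$ and $T(\tau) \le Kn\beta$.
If $m \ge 2A\ln(4An/\delta)$, where $A = 10Kn\epsilon^{-2}$, then with probability at least $1-\delta$,
\[
\rev(\tM,\D) \ge \opt - 4\epsilon\beta ~.
\]
\end{corollary}

\begin{proof}
We have $\ln\frac{2mn}{\delta} = \ln\frac{m}{2A} + \ln\frac{4An}{\delta} \le \frac{m}{A}$, that is, $c \le 1/A$.
So the last term of \eqref{eqn:main} is at most $\epsilon\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We verify the hypothesis of Corollary~\ref{cor:meta} with $K = H$, $1$, $2/\epsilon$, and $6$ for the four families below.
We take $\beta = 1$ in the additive case and $\beta = \opt$ otherwise.
Replacing $\epsilon$ by $\epsilon/4$ then proves the theorem.
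We may assume that $\opt > 0$.

\subsubsection*{Bounded Support Distributions}

Take a price rule with revenue at least $(1-\epsilon)\opt$.
Replace every price above the largest possible value by $\infty$, which does not change the revenue.
Then $T(\tau) \le nH \le nH\,\opt$ for values in $[1,H]$, and $T(\tau) \le n$ for values in $[0,1]$.

\subsubsection*{Regular Distributions}

Here $\opt$ is finite, because a non-negative concave revenue curve is bounded.
Let $B = \opt/\epsilon$, rounded up to an integer if some marginal is discrete.
Then $B \le 2\opt/\epsilon$, and the next lemma gives $T(\tau') \le nB \le 2n\,\opt/\epsilon$.

\begin{lemma}
\label{lem:cap}
There is a price rule $\tau'$ with $R(\tau') \ge (1-2\epsilon)\opt$ whose finite prices are at most $B$.
\end{lemma}

\begin{proof}
Offering the price $B$ to the bidders in turn earns at most $\opt$.
So the probability that some value is at least $B$ is at most $\epsilon$, that is, $\prod_j (1-q_j(B)) \ge 1-\epsilon$.

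Let $r_i(p) = p\,q_i(p)$.
We claim that for every price $p$,
\begin{equation}
\label{eqn:concave}
r_i(\min\{p,B\}) \ge (1-q_i(B))\, r_i(p) ~.
\end{equation}
It suffices to consider $p > B$ with $q_i(p) > 0$.
For a discrete marginal we may round $p$ up to an integer.
Then $B$ and $p$ both give points on the revenue curve, and $q_i(p) \le q_i(B) < 1$.
The curve is concave, and non-negative at $1$, so $r_i(B) \ge \frac{1-q_i(B)}{1-q_i(p)}\, r_i(p)$.
This proves \eqref{eqn:concave}.

Take a price rule $\tau$ with $R(\tau) \ge (1-\epsilon)\opt$.
Conditioning on $v_j < B$ only lowers the quantiles of $D_j$.
By the quantile coupling, we can therefore use an independent random seed to raise each bid $v_j < B$ to some $v'_j \ge v_j$ whose law, given $v_j < B$, is $D_j$.
Define
\[
\tau'_i =
\begin{cases}
\min\{\tau_i(\bv'_{-i}),\, B\} & \text{if $v_j < B$ for all $j \ne i$;} \\
\infty & \text{otherwise.}
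\end{cases}
\]
If some bid is at least $B$, all other bidders face infinite prices.
If all bids are below $B$, then $\bv'$ has law $\D$, and $v_i \ge \tau'_i$ implies $v'_i \ge \tau_i(\bv'_{-i})$.
In both cases, almost surely at most one bidder accepts.
By \eqref{eqn:concave}, the expected revenue is
\[
\sum_i \prod_{j \ne i}(1-q_j(B)) \cdot \E\big[r_i(\min\{\tau_i,B\})\big]
~\ge~ \prod_j (1-q_j(B)) \cdot R(\tau)
~\ge~ (1-2\epsilon)\opt ~.
\]
Finally, fix the seeds so that $\tau'$ is a price rule with at least this revenue.
\end{proof}

\subsubsection*{MHR Distributions}

Let $\tau_i$ be the infimum of the values in the support of $D_i$ with which bidder $i$ wins Myerson's auction for $\D$, or $\infty$ if there is none.
This infimum is either a winning value or has probability zero.
So $\tau$ is a price rule, and $R(\tau) = \opt$ by Lemma~\ref{lem:myerson}b.

\begin{lemma}
\label{lem:mhr}
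This price rule has $T(\tau) \le 6n\,\opt$.
\end{lemma}

\begin{proof}
Fix a bidder $i$, and let $r$ be the infimum of her values with $\phi_i \ge 0$.
Let $W$ be the maximum of $0$ and the virtual values of the other bidders, so that $\E W \le \opt$.
By the MHR property, every value $v > r + W$ in her support has $\phi_i(v) > W$, and wins.
Hence, whenever $\tau_i$ is finite, it is at most $r + W$ in the continuous case, and at most $r + W + 1 \le r + W + \opt$ in the discrete case.

It remains to show that $r \le 4\opt$.
Since $r\,q_i(r) \le \opt$, it suffices to show that $q_i(r) \ge \frac14$.
Virtual values below $r$ are negative, and the hazard rate is non-decreasing.
In the continuous case, the hazard rate is therefore at most $1/r$ on $[0,r)$, so $q_i(r) \ge 1/e$.
In the discrete case, we may assume that $r \ge 2$, as $\opt \ge 1$.
Each support point $k < r$ has $q_i(k+1)/f_i(k) \ge q_i(r)/f_i(r-1) > r-1$, so $q_i(k+1) \ge (1-\frac1r)\,q_i(k)$.
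There are at most $r$ such points, and thus $q_i(r) \ge (1-\frac1r)^r \ge \frac14$.
\end{proof}

This completes the proof of Theorem~\ref{thm:upper}.

\paragraph{Remark on Discrete Marginals.}
We used $\opt \ge 1$ only to absorb the rounding to integers.
Without it, the total prices above grow by at most $2n$, so Corollary~\ref{cor:meta} applies with $K + 2/\opt$ in place of $K$.
Some dependence on $1/\opt$ is unavoidable for Algorithm~\ref{alg:dem}.
A single bidder whose value is $1$ with probability $\rho$, and $0$ otherwise, is discrete MHR with $\opt = \rho$.
If $m\rho$ is small, then most likely all samples are $0$ and $\tM$ gives the item away.

\section{Lower Bounds}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
There is an absolute constant $\epsilon_0 > 0$ such that the following holds for $n \ge 2$, $H \ge 2$, and $0 < \epsilon \le \epsilon_0$.
An algorithm that returns a $1-\epsilon$ approximation with probability at least $0.99$, on every distribution in a family, needs:
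\begin{enumerate}
\item $m = \Omega(n\epsilon^{-3})$ samples for the regular family;
\item $m = \Omega(n\epsilon^{-2}\ln^{-2}n)$ samples for the MHR family, if $\epsilon \le \epsilon_0/\ln n$;
\item $m = \Omega(nH\epsilon^{-2})$ samples for the $[1,H]$-bounded family.
\end{enumerate}
For an additive error of $\epsilon$, it needs:
\begin{enumerate}
\setcounter{enumi}{3}
\item $m = \Omega(n\epsilon^{-2})$ samples for the $[0,1]$-bounded family.
\end{enumerate}
\end{theorem}

These parameter ranges are implicit in \cite{GHZ}, whose instances need a second bidder and, in the MHR case, $\epsilon\log n < 1$.
As there, the first bidder has a point mass and the other MHR marginals are discrete.
The constant $2$ in $H \ge 2$ can be replaced by any constant above $1$.

\subsection{Meta Hard Instance}

Fix parameters $0 < \gamma \le \frac12$, $0 < p \le \frac{1}{2n}$, $w, \Delta > 0$, and an interval $I = [a,b)$.
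Let $D^0$ be a distribution on $[0,b]$ with mass $p$ on $I$ and an atom of mass $p$ at $b$.
Obtain $D^1$ from $D^0$ by multiplying the measure on $I$ by $1+\gamma$, and the atom by $1-\gamma$.
We require the following of their virtual values $\phi^0$ and $\phi^1$:
\begin{enumerate}[label=\alph*)]
\item $\phi^0 \le w$ below $a$, and $\phi^0 = w - \Delta$ on $I$.
\item $a - (w-\Delta) \ge 4\Delta/\gamma$.
\item $\phi^1$ is non-decreasing on $I$.
\end{enumerate}
For $\sigma = (\sigma_2,\dots,\sigma_n) \in \{0,1\}^{n-1}$, let $\D^\sigma$ be the instance in which bidder $1$ has the constant value $w$, and each bidder $i \ge 2$ has distribution $D^{\sigma_i}$.

\begin{lemma}
\label{lem:hard}
For any algorithm with $m \le 1/(4p\gamma^2)$ samples, there is a $\sigma$ such that with probability at least $\frac17$, it fails to return a mechanism with revenue at least $\opt(\D^\sigma) - np\Delta/50$ on $\D^\sigma$.
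\end{lemma}

\subsection{Meta Analysis: Proof of Lemma~\ref{lem:hard}}

Below $a$ and at $b$, the two virtual values agree.
At $v \in I$, passing from $D^0$ to $D^1$ multiplies the density or mass by $1+\gamma$, and does not increase the probability of a value above $v$.
So $v - \phi^1(v) \le (v-\phi^0(v))/(1+\gamma)$, and conditions a) and b) give
\[
\phi^1(v) \ge \phi^0(v) + \frac{\gamma}{2}\big(v - \phi^0(v)\big) \ge w + \Delta ~.
\]
Together with condition c), this shows that $\max\{w,\phi^0\}$ and $\max\{w,\phi^1\}$ are non-decreasing.
Giving the item to the highest virtual value is therefore monotone.
By Lemma~\ref{lem:myerson}b, a mechanism loses at least $\E[\max_j \phi_j(v_j) - \sum_j x_j(\bv)\phi_j(v_j)]$, and the integrand is non-negative.

For $i \ge 2$, let $\mathcal{V}_i$ be the event that $v_i \in I$ and $v_j < a$ for all $j \ne 1,i$.
These events are disjoint, and each has probability at least $p(1-\frac1n)^{n-2} \ge p/e$.
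The law of $\bv$ given $\mathcal{V}_i$ does not depend on $\sigma$.
Thus $z_i = \E[x_i(\bv) \mid \mathcal{V}_i]$ is a function of the mechanism alone.
On $\mathcal{V}_i$, the integrand is at least $\Delta(1-x_i)$ if $\sigma_i = 1$, and at least $\Delta x_i$ if $\sigma_i = 0$.
Hence
\begin{equation}
\label{eqn:loss}
\opt(\D^\sigma) - \rev(M,\D^\sigma) \ge \frac{p\Delta}{e}\sum_{i \ge 2} |z_i - \sigma_i| ~.
\end{equation}

Now draw $\sigma$ uniformly at random, and let $M$ be the output of the algorithm.
Since $\kl(D^1 \| D^0) \le 2p\gamma^2 \le \frac{1}{2m}$, flipping $\sigma_i$ changes the law of the samples by at most $\frac12$ in total variation.
It therefore changes the expectation of $z_i \in [0,1]$ by at most $\frac12$, and so $\E|z_i - \sigma_i| \ge \frac14$.
The average of the $n-1$ terms $|z_i-\sigma_i|$ lies in $[0,1]$, so it exceeds $\frac18$ with probability at least $\frac17$.
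The same then holds for some fixed $\sigma$.
On this event, \eqref{eqn:loss} is at least $(n-1)p\Delta/(8e) > np\Delta/50$.
\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

For each family we choose the parameters so that $np\Delta/50$ is at least the permitted loss.
Lemma~\ref{lem:hard} then gives $m > 1/(4p\gamma^2)$.
A small enough $\epsilon_0$ ensures that $\gamma \le \frac12$.

\subsubsection*{Bounded Support Distributions}

Let $w = 1$, $\Delta = \gamma(H-1)/8$, $a = (H+1-\Delta)/2$, $b = H$, and $p = 1/(2nH)$.
Let $D^0$ have support $\{1,a,H\}$.
Then $\phi^0(1) \le 1$, $\phi^0(a) = 2a - H = w - \Delta$, and $a - (w-\Delta) \ge (H-1)/2 = 4\Delta/\gamma$.
Condition c) is trivial.
We have $\opt \le \E\max_i v_i \le 1 + 2npH = 2$.
Taking $\gamma = 1600\,\epsilon H/(H-1)$ gives $np\Delta/50 = 2\epsilon$ and $m > nH/(2\gamma^2)$.

For the $[0,1]$-bounded family, take $H = 2$ and halve all values.

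\subsubsection*{Regular Distributions}

Let $w = \Delta = \frac14$, $a = 1/\gamma$, $b = 2/\gamma$, and $p = \gamma/(2n)$.
Let $D^0$ have quantile $1/(nv)$ at each $v \in [1/n, b]$.
Then $\phi^0 = 0$ below $b$, so conditions a) and b) hold.
On $I$, the quantile of $D^1$ is $(1+\gamma)/(nv) - 2\gamma p$, which gives $\phi^1(v) = \gamma^2v^2/(1+\gamma)$.
So condition c) holds and both distributions are regular.
Their virtual values are non-negative, with expectation equal to the lowest value $1/n$.
Hence $\opt \le w + 1 \le 2$.
Taking $\gamma = 800\,\epsilon$ gives $np\Delta/50 = 2\epsilon$ and $m > n/(2\gamma^3)$.

\subsubsection*{MHR Distributions}

Let $k = \lceil \log_2(2n) \rceil$, $\Delta = \gamma/4$, $w = k-1+\Delta$, $a = k$, $b = k+1$, and $p = 2^{-k} \ge 1/(4n)$.
Let $D^0$ have mass $2^{-j}$ at $j = 1,\dots,k$, and mass $2^{-k}$ at $k+1$.
Then $\phi^0(j) = j-1$ for $j \le k$, so conditions a) and b) hold, and c) is trivial.
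The values of $v - \phi^0(v)$ are $1,\dots,1,1,0$, and those of $v - \phi^1(v)$ are $1,\dots,1,\frac{1-\gamma}{1+\gamma},0$.
So both distributions are MHR, and $1 \le \opt \le k+1$.
Taking $\gamma = 800(k+1)\epsilon$ gives $np\Delta/50 \ge (k+1)\epsilon$ and $m > n/(2\gamma^2)$.
\qed

\appendix

\section{Missing Proof in Section~\ref{sec:upper}: Lemma~\ref{lem:quantiles}}
\label{app:quantiles}

Fix a bidder $i$, and generate her samples from $m$ uniform variables by the quantile coupling.
Let $G(x)$ be the fraction of these variables that are at most $x$, so that $y_i(p) = G(q_i(p))$.
For $y \in \{0,\frac1m,\dots,1\}$, consider the bad events
\[
G\big(y - g(y)\big) \ge y \qquad \text{and} \qquad G\big(y + g(y)\big) \le y ~,
\]
whenever the argument $x = y \pm g(y)$ lies in $[0,1]$.
There are at most $2m$ of them, since the first needs $y > 0$ and the second needs $y < 1$.
Each says that $G(x)$ deviates from its mean $x$ by at least $g = g(y)$ in a given direction.
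As $x(1-x) \le y(1-y) + g$, we have
\[
c\Big(2x(1-x) + \frac{2g}{3}\Big) \le (g-4c)^2 + \frac{8cg}{3} \le g(g-4c) + 4cg = g^2 ~.
\]
By Bernstein's inequality, each bad event has probability at most $e^{-mc} = \delta/(2mn)$.
So with probability at least $1-\delta$, none occurs for any bidder.

Assume this, fix $p > 0$, and write $q = q_i(p)$ and $y = G(q)$.
Then $|q - y| \le g(y)$, because otherwise the monotonicity of $G$ would produce a bad event at $y$.
In particular, $\tq_i(p) = s(y) \le q$.
By the AM--GM inequality, $g(y) \le \sqrt{2cy} + 4c \le \frac{\epsilon}{2}\,y + \frac{5c}{\epsilon}$.
Using this bound twice,
\[
(1-\epsilon)\,q
\le (1-\epsilon)\big(y + g(y)\big)
\le \Big(1-\frac{\epsilon}{2}\Big)y + \frac{5c}{\epsilon}
\le y - g(y) + \frac{10c}{\epsilon}
\le \tq_i(p) + \frac{10c}{\epsilon} ~.
\]
At $p = 0$ both quantiles equal $1$.
\qed

\end{document}
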